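\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\noindent{\Large\bfseries The diameter of the modular flip-graph of a cylinder}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\em Abstract.}
We consider the triangulations, up to homeomorphism, of a cylinder with $n$ marked points on one boundary curve and one on the other. A theorem of Parlier and Pournin states that their flip-graph has diameter $\lfloor 5n/2\rfloor-2$. We give a short proof of this formula when $n$ is odd or equal to $2$. For every even $n\geq4$ the formula turns out to be too large by one, and we prove that the diameter is then $5n/2-3$. The lower bound comes from following a single triangle along a sequence of flips.

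\section{Introduction}

Two triangulations of a surface can be compared by counting the flips needed to pass from one to the other, where a flip exchanges the diagonals of a quadrilateral. This count is the distance in the flip-graph of the surface. For a polygon with $n$ vertices, Sleator, Tarjan and Thurston \cite{STT} showed by hyperbolic geometry that the flip-graph has diameter $2n-10$ when $n$ is large. Pournin \cite{P} gave a combinatorial proof valid for all $n>12$.

Parlier and Pournin \cite{PP} extended the question to surfaces with more topology, whose triangulations are considered up to homeomorphism. Their exact result concerns the cylinder $\Gamma_n$ with $n$ marked points on a privileged boundary curve and one on the other curve. According to \cite[Theorem 1.4]{PP}, its modular flip-graph $\MF(\Gamma_n)$ has diameter $\lfloor 5n/2\rfloor-2$.

Our purpose is to compute this diameter by a simpler argument. The statement cannot be proved exactly as it stands, because it is false for even $n\geq4$. For instance, $\MF(\Gamma_4)$ has diameter $7$ rather than $8$. The correct statement for all $n$ is the following.

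\begin{theorem}\label{main}
For every positive integer $n$,
$$
\diam(\MF(\Gamma_n))=
\begin{cases}
\lfloor 5n/2\rfloor-2&\text{if $n$ is odd or $n=2$,}\\
5n/2-3&\text{if $n$ is even and $n\geq4$.}
\end{cases}
$$
\end{theorem}

The main work lies in the lower bound. We use the zigzag triangulations of \cite{PP} and the vertex deletion of \cite{P}, which contracts a boundary arc. As in \cite{PP}, we examine the paths along which the triangle on a certain boundary arc changes only twice. The argument in \cite{PP} goes on to locate an ear in an intermediate triangulation, count the flips on both sides of it, and contract a pair of arcs that depends on its position. Related arguments for other surfaces appear in \cite{PPa,PPP}.

Here we only ever contract the arc at the end of the zigzag. This is how Parlier and Pournin treat the once-punctured disk \cite[Section 3]{PPb}, where each contraction removes at least two flips. The new point is that on the cylinder, \emph{if two successive contractions remove only two flips each, then the next one removes at least four}. This follows from two short lemmas, and neither the ear lemma nor any other contraction is needed.

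Section 2 sets up coordinates and describes the contraction. Upper bounds are proved in Section 3 and lower bounds in Section 4. Section 5 explains the discrepancy with \cite{PP}. No result from the papers above is used without proof.

\section{Preliminaries}

\subsection{Basic setup}

Label the marked points on the privileged boundary of $\Gamma_n$ cyclically by the integers modulo $n$, and call the other marked point $\infty$. A triangulation is a maximal set of pairwise non-crossing arcs between marked points, up to isotopy. The vertices of $\MF(\Gamma_n)$ are the triangulations up to homeomorphisms fixing the marked points, and its edges are given by flips. We write $d$ for the distance in this graph and $|\gamma|$ for the number of flips along a path $\gamma$.

We name arcs and triangles by their vertices in the universal cover. There, the privileged vertices become the integers, and we write $\infty$ for any lift of $\infty$. An arc with both ends on the privileged boundary is then a pair $[i,j]$ with
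$$
1\leq j-i\leq n,
$$
defined up to translation by $n$. It is a boundary arc if $j-i=1$, and we call it a \emph{chord} otherwise. The chord $[i,i+n]$ is the \emph{loop} at $i$. A chord $[i,j]$ cuts off a polygon with vertices $i,\dots,j$. Every interior arc that is not a chord joins a privileged vertex to $\infty$, and is called a \emph{spoke}.

In a triangulation, the triangle on the non-privileged boundary has one privileged vertex, which we call the \emph{anchor}. Removing the polygons cut off by the chords leaves a cylinder triangulated by spokes: two at the anchor, and one at each of its other privileged vertices. Up to Dehn twists, there is only one such arrangement of spokes. Hence \emph{a vertex of $\MF(\Gamma_n)$ is determined by its chords and its anchor}. Conversely, chords and anchor are preserved by the homeomorphisms that fix the marked points.

Two consecutive vertices $i<j$ with spokes are joined by the arc $[i,j]$, and exactly $j-i-1$ chords have both ends in $\{i,\dots,j\}$. So if $r$ privileged vertices have spokes, there are $n-r$ chords. For $n\geq2$, we have $r=1$ exactly when there is a loop, which is then the loop at the anchor.

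The anchor can only move when one of its two spokes is flipped. We call such a flip a \emph{slide}. It keeps all the chords, and moves the anchor to the next vertex with a spoke, on the left or on the right depending on the spoke flipped.

\subsection{Contracting a boundary arc}

Let $n\geq2$. Every triangulation has a unique triangle $(0,1,x)$ on the boundary arc $[0,1]$. We call $x$ the \emph{apex} of the triangulation. It is an actual integer or $\infty$, and is not reduced modulo $n$:
$$
x\in\{1-n,\dots,-1\}\cup\{2,\dots,n\}\cup\{\infty\}.
$$

\begin{proposition}\label{apex}
A flip that changes the apex from $u$ to $v$ takes place in a quadrilateral with vertices $0$, $1$, $u$, $v$ and does not move the anchor. The apex changes at least twice along any path that takes it from $n$ to a negative integer.
\end{proposition}

\begin{proof}
Such a flip modifies the triangle on $[0,1]$. So $[0,1]$ is a side of its quadrilateral, and the opposite side joins $u$ to $v$. The flip is not a slide, since the chords determine the apex. The last assertion holds because no arc joins $n$ to a negative integer.
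\end{proof}

Given a triangulation $T$ of $\Gamma_n$, shrink $[0,1]$ to a point and collapse the triangle on it to an arc. Then relabel the vertices in the reverse direction by the map $\phi$ defined by
$$
\phi(i)=-i\quad\text{for }-n<i\leq0,\qquad
\phi(i+n)=\phi(i)-(n-1),\qquad \phi(\infty)=\infty.
$$
Note that $\phi(i)=1-i$ for $1\leq i\leq n$, and that $\phi(-n)=n-1$. The result is a triangulation $T'$ of $\Gamma_{n-1}$. Its arcs and anchor are the images of those of $T$, and its triangles are the images of the triangles that were not collapsed. In particular, $T\mapsto T'$ is well defined on $\MF(\Gamma_n)$.

For a path $\gamma$ in $\MF(\Gamma_n)$, let $\gamma'$ be the sequence obtained by contracting each of its triangulations and discarding consecutive repetitions. Put
$$
f(\gamma)=\#\{\text{changes of apex along }\gamma\}
+\#\{\text{slides between vertices $0$ and $1$ along }\gamma\},
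$$
where the ends of a slide are read modulo $n$.

\begin{lemma}\label{contract}
The sequence $\gamma'$ is a path in $\MF(\Gamma_{n-1})$, and $|\gamma|\geq|\gamma'|+f(\gamma)$.
\end{lemma}

\begin{proof}
Consider a flip from $U$ to $V$. If $[0,1]$ is not a side of its quadrilateral, the quadrilateral survives the contraction, so $U'$ and $V'$ are equal or adjacent. If $[0,1]$ is a side, the quadrilateral shrinks to a triangle and $U'=V'$. This covers the changes of apex. For a slide between $0$ and $1$, the triangulations $U'$ and $V'$ have the same chords and the same anchor, so again $U'=V'$. No flip is counted twice in $f(\gamma)$, by Proposition \ref{apex}.
\end{proof}

Since $\phi$ sends $[-1,0]$ to $[0,1]$, we can read $f(\gamma')$ on the arc $[-1,0]$.

\begin{proposition}\label{read}
Let $n\geq3$ and let $T$ be a triangulation of $\Gamma_n$.
\begin{enumerate}
\item[(a)] If $T$ has a triangle $(-1,0,y)$ with $y\neq1$, then $T'$ has apex $\phi(y)$.
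\item[(b)] If $T$ has a chord $[j,n]$ with $2\leq j\leq n-2$, then the apex of $T'$ lies in $\{2,\dots,n-2\}$.
\item[(c)] A slide between $0$ and $n-1$ contracts to a slide between $0$ and $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The triangle in (a) is not collapsed, and its image is $(0,1,\phi(y))$. In (b), the chord is also $[j-n,0]$. The triangle $(-1,0,y)$ lies in the polygon it cuts off, so $2-n\leq y\leq-2$ and (a) applies. In (c), the two anchors are sent to the distinct vertices $0$ and $1$ of $\Gamma_{n-1}$.
\end{proof}

\section{Upper bounds}

The first bound below and its proof are those of \cite[Theorem 3.4]{PP}. The second is the source of the correction.

\begin{theorem}\label{upper}
The diameter of $\MF(\Gamma_n)$ is at most $\lfloor5n/2\rfloor-2$. If $n$ is even and $n\geq4$, it is at most $5n/2-3$.
\end{theorem}

\begin{proof}
Let $U$ and $V$ have spokes at $r$ and $s$ privileged vertices respectively. Let $\delta\leq\lfloor n/2\rfloor$ be the distance between their anchors along the boundary. Flipping a chord that bounds a triangle with vertex $\infty$ replaces it by a spoke and keeps the anchor. We remove all the chords of $U$ and $V$ in this way, and join the two resulting triangulations by $\delta$ slides. Thus
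$$
d(U,V)\leq(n-r)+(n-s)+\delta\leq\lfloor5n/2\rfloor-2.
$$

Now let $n=2m\geq4$. The same estimate gives $d(U,V)\leq5m-3$ unless $r=s=1$ and $\delta=m$. We may therefore assume that $U$ contains the loop $[0,n]$ and $V$ the loop $[-m,m]$. These loops cut off polygons $P$ and $Q$, each triangulated by $n-2$ diagonals.

We use a standard observation \cite{STT}. If exactly $k$ diagonals of a triangulated polygon miss a vertex $w$, then $k$ flips lead to the fan at $w$, in which all diagonals end at $w$. Indeed, one can repeatedly flip a diagonal that is opposite to $w$ in a triangle.

The triangle of $V$ inside $Q$ on the side $[-m,m]$ has a diagonal among its sides. So some diagonal of $V$ in $Q$ ends at a vertex $w\in\{-m,m\}$. We go from $U$ to $V$ as follows.
\begin{enumerate}
\item Reach the fan at $m$ in $P$, using at most $n-2$ flips.
\item Flip the loop $[0,n]$, which creates a spoke at $m$. Slide the anchor to $m$. Flip the remaining spoke at $0$, which creates the loop $[-m,m]$.
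\item Now $m-1$ diagonals of $Q$ end at $m$, and the other $m-1$ end at $-m$. Reach the fan at $w$ in $Q$, using $m-1$ flips.
\item Go from this fan to $V$, using at most $n-3$ flips.
\end{enumerate}
The total is at most $(n-2)+3+(m-1)+(n-3)=5m-3$.
\end{proof}

\section{Lower bounds}

We define the zigzag triangulations $A_n^-$ and $A_n^+$ by their chords. Each has one chord $[i,j]$ for every value of $j-i$ from $2$ to $n$:
\begin{align*}
A_n^-&:\quad[0,n],\ [1,n],\ [1,n-1],\ [2,n-1],\ \dots&&(i+j\in\{n,n+1\}),\\
A_n^+&:\quad[-1,1],\ [-1,2],\ [-2,2],\ [-2,3],\ \dots&&(i+j\in\{0,1\}).
\end{align*}
For $n=1$, both are the only vertex of $\MF(\Gamma_1)$. For $n\geq2$, the longest chord is a loop and determines the anchor.

Let $n\geq2$. Contraction sends a chord $[i,j]$ of $A_n^+$ to $[1-j,-i]$. It sends the loop of $A_n^-$ to $[0,n-1]$ and any other chord $[i,j]$ of $A_n^-$ to $[n-j,n-i]$. Hence $(A_n^\pm)'=A_{n-1}^\pm$, and if $\gamma$ is a path from $A_n^-$ to $A_n^+$, then $\gamma'$ is a path from $A_{n-1}^-$ to $A_{n-1}^+$.

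The apex of $A_n^-$ is $n$ and that of $A_n^+$ is $-1$. By Proposition \ref{apex}, the apex changes at least twice along any path $\gamma$ between them, so
\begin{equation}\label{two}
f(\gamma)\geq2.
\end{equation}

Suppose that $f(\gamma)=2$. Then $\gamma$ has no slide between $0$ and $1$, and the apex takes three successive values $n$, $x$, $-1$. We call $x$ the \emph{middle apex} of $\gamma$. By Proposition \ref{apex}, either $2\leq x\leq n-1$ or $x=\infty$. Let $S$ and $T$ be the first and the last triangulations of $\gamma$ with apex $x$. They have the following properties.
\begin{enumerate}
\item[(i)] If $x\neq\infty$, then $S$ contains the triangle $(0,x,n)$.
\item[(ii)] $T$ contains the triangle $(-1,0,x)$.
\item[(iii)] Some slide between $S$ and $T$ moves the anchor away from $0$.
\end{enumerate}
Indeed, the triangles in (i) and (ii) are the complements of $(0,1,x)$ in the quadrilaterals given by Proposition \ref{apex}. For (iii), the triangulation before $S$ contains the loop $[0,n]$, so its anchor is $0$. The triangulation after $T$ contains the chord $[-1,1]$, so its anchor is not $0$. Neither change of apex moves the anchor.

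\begin{lemma}\label{three}
Let $n\geq4$ and let $\gamma$ be a path from $A_n^-$ to $A_n^+$ with $f(\gamma)=2$ and middle apex $x\neq2$. Then $f(\gamma')\geq3$. If moreover $x\neq\infty$, then the apex changes at least three times along $\gamma'$.
\end{lemma}

\begin{proof}
By (ii) and Proposition \ref{read}(a), the apex of $T'$ is $\phi(x)$. If $x\neq\infty$, then $\phi(x)=1-x\leq-2$. Along $\gamma'$, the apex needs two changes to go from $n-1$ to this negative value, and a third to reach $-1$.

Let $x=\infty$, so that vertex $1$ has a spoke from $S$ to $T$. The slide in (iii) does not end at $1$. It therefore moves the anchor to the left, from $n$ to a vertex $j$ with $2\leq j\leq n-1$, and the arc $[j,n]$ is present at that time.

If $j=n-1$, this slide is counted in $f(\gamma')$ by Proposition \ref{read}(c), in addition to at least two changes of apex. Otherwise, by Proposition \ref{read}(b), the apex takes a value in $\{2,\dots,n-2\}$ along $\gamma'$. It also takes the values $n-1$, $\infty$ and $-1$, so it changes at least three times.
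\end{proof}

The next lemma will handle the remaining case $x=2$, one contraction later.

\begin{lemma}\label{four}
Let $n\geq4$ and let $\gamma$ be a path from $A_n^-$ to $A_n^+$ with $f(\gamma)=2$. If some triangulation $R$ of $\gamma$ contains the triangle $(0,n-1,n)$, then $f(\gamma')\geq4$.
\end{lemma}

\begin{proof}
As $R$ contains the chord $[0,n-1]$, its apex lies in $\{2,\dots,n-1\}$. It is thus the middle apex $x$, and $R$ does not come before $S$.

Suppose that $x\leq n-2$. By (i), $S$ contains the chord $[x,n]$, so the apex of $S'$ is not $n-1$, by Proposition \ref{read}(b). On the other hand, $R$ contains the translated triangle $(-n,-1,0)$, so $R'$ has apex $\phi(-n)=n-1$. Along $\gamma'$, the apex therefore leaves $n-1$, returns to it, and needs two more changes to reach $-1$.

Suppose that $x=n-1$. The chord $[0,n-1]$ is then present from $S$ to $T$, so the slide in (iii) can only end at $n-1$. It is counted in $f(\gamma')$ by Proposition \ref{read}(c). Since $x\geq3$, Lemma \ref{three} provides three changes of apex as well.
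\end{proof}

We can now derive the recursive estimate. Write $d_n=d(A_n^-,A_n^+)$.

\begin{theorem}\label{rec}
For $n\geq5$, we have $d_n\geq\min\{d_{n-1}+3,\ d_{n-2}+5,\ d_{n-3}+8\}$.
\end{theorem}

\begin{proof}
Let $\gamma$ be a shortest path from $A_n^-$ to $A_n^+$. By Lemma \ref{contract} and (\ref{two}), we have $d_n\geq d_{n-1}+3$ if $f(\gamma)\geq3$, and $d_n\geq d_{n-2}+5$ if $f(\gamma')\geq3$.

Otherwise $f(\gamma)=f(\gamma')=2$, and the middle apex of $\gamma$ is $2$ by Lemma \ref{three}. By (i), $S$ contains the triangle $(0,2,n)$. Its image in $S'$ is $(1-n,-1,0)$, which is $(0,n-2,n-1)$ after translation by $n-1$. Lemma \ref{four} therefore applies to the path $\gamma'$ in $\MF(\Gamma_{n-1})$, and gives $f(\gamma'')\geq4$. Using Lemma \ref{contract} three times, we get $d_n\geq d_{n-3}+2+2+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $n=1$ is trivial. The anchors of $A_2^-$ and $A_2^+$ differ, so a path between them has a slide as well as two changes of apex. Hence $d_2\geq3$, which settles $n=2$ by Theorem \ref{upper}. Lemma \ref{contract} and (\ref{two}) then give $d_3\geq5$ and $d_4\geq7$. Thus
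$$
d_n\geq\lfloor5(n-1)/2\rfloor
$$
for $2\leq n\leq4$. When $n$ increases by $1$, $2$ or $3$, the right-hand side increases by at most $3$, $5$ or $8$ respectively. By Theorem \ref{rec} and induction, the inequality holds for all $n\geq2$. Its right-hand side equals $\lfloor5n/2\rfloor-2$ for odd $n$ and $5n/2-3$ for even $n$, which matches Theorem \ref{upper} for every $n\geq3$.
\end{proof}

\section{Consequences and further questions}

Theorem \ref{main} confirms the growth rate $5/2$ found in \cite{PP}, so the conclusions drawn there from this rate are unaffected.

The discrepancy in the exact value can be checked by hand. The triangulations $A_4^-$ and $A_4^+$ are claimed in \cite{PP} to be at distance $8$. Here is a path of length $7$ between them, in which $[2,4]$ and $[-2,0]$ are the same chord.
$$
\begin{array}{c|l|c}
\text{step}&\text{chords}&\text{anchor}\\\hline
0&[0,4],\ [1,4],\ [1,3]&0\\
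1&[0,4],\ [1,4],\ [2,4]&0\\
2&[0,4],\ [0,2],\ [2,4]&0\\
3&[0,2],\ [2,4]&0\\
4&[0,2],\ [2,4]&2\\
5&[-2,2],\ [0,2],\ [-2,0]&2\\
6&[-2,2],\ [0,2],\ [-1,2]&2\\
7&[-2,2],\ [-1,1],\ [-1,2]&2
\end{array}
$$

This path also locates the gap in the earlier argument. The proof of \cite[Lemma 4.3]{PP} finds an ear at a vertex $a_q$ of an intermediate triangulation, and applies \cite[Lemma 2.5]{PP} to both parts of the path. This requires that the triangles of $A_n^+$ on the two boundary arcs at $a_q$ share no edge. The requirement fails for $q=n$, which is our vertex $1$, since these triangles share the chord $[-1,1]$. The proof concludes that both boundary arcs are incident to three flips, or one of them to at least four. In the path above, $[0,1]$ is incident to two flips and $[1,2]$ to three.

We make no claim about the other surfaces studied in \cite{PP,PPa,PPP}. It would be interesting to know whether their lower bounds, in particular the bound $3n$ for two boundary loops \cite[Theorem 1.5]{PP}, can also be obtained by contracting only at one end of the zigzag.

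\end{document}
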